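# A least-squares formula for the conductivity of a bordered Riemann surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henkin and Novikov gave a procedure for reconstructing a $C^3$ conductivity on a known bordered Riemann surface from its Dirichlet-to-Neumann map. We give a short proof of this reconstruction theorem under the same hypotheses. The new observation is that the boundary values of the exponentially growing solutions never have to be found: a least-squares substitute gives the same scattering amplitude up to a negligible error. We also obtain their formulation in terms of Faddeev functions, after correcting its normalization.

## 1. Statement and earlier work

Let $V$ be a connected noncompact Riemann surface and $X\Subset V$ a domain with Lipschitz boundary $bX$. Let $\sigma\in C^3(V)$ be positive and equal to $1$ outside $X$. This includes the setting of Henkin and Novikov [HN], where a bordered surface in $\mathbb R^3$ is identified with a domain in an affine algebraic curve $V$.

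Put $d^c=i(\bar\partial-\partial)$. The Dirichlet-to-Neumann map is
$$\Lambda f=\sigma d^cU|_{bX},\qquad\text{where } d(\sigma d^cU)=0\text{ in }X,\quad U|_{bX}=f.$$
The main result of [HN] (Theorem 1.2 A, B) is that $\sigma$ can be recovered from $\Lambda$ by solving a uniquely solvable linear equation on $bX$ and then applying an explicit asymptotic formula.

By the Weierstrass theorem for open surfaces, every divisor on $V$ is the divisor of a meromorphic function. In particular, $V$ carries a holomorphic $1$-form $\omega$ without zeros [Fo, §26]. We use local primitives $\zeta=x+iy$ of $\omega$ as coordinates. They differ by translations, so the measure $dx\,dy$, the derivative $\Phi'=d\Phi/\omega$ and the operators
$$D=\partial_x-i\partial_y,\qquad \bar D=\partial_x+i\partial_y,\qquad \Delta=D\bar D$$
are globally defined. We omit $dx\,dy$ from integrals.

The substitution $\psi=\sqrt\sigma\,U$ turns the conductivity equation into
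$$\Delta\psi=q\psi,\qquad q=\frac{\Delta\sqrt\sigma}{\sqrt\sigma}\in C^1(V),\qquad \operatorname{supp}q\subset\bar X.$$
Hence the Dirichlet problem for this equation in $X$ is uniquely solvable, and $\sqrt\sigma$ is its solution with boundary value $1$. It therefore suffices to find $q$.

Call a holomorphic function $\Phi$ on $V$ a *Morse phase* if its critical points $w_1,\dots,w_M$ in $\bar X$ are nondegenerate. For $\lambda\in\mathbb C$ put
$$e_\lambda=e^{\lambda\Phi-\bar\lambda\bar\Phi},\qquad |e_\lambda|=1.$$
Fix an inner product $(\cdot,\cdot)$ defining the topology of $H=H^{1/2}(bX)$. Define a bounded operator $N_\lambda$ on $H$ by
$$(N_\lambda f,v)=\int_{bX}\overline{e^{-\lambda\Phi}v}\;(\Lambda+i\,d)(e^{\lambda\Phi}f),$$
where $d$ is the differential along $bX$. Since $I+N_\lambda^*N_\lambda\ge I$, the boundary equation
$$(I+N_\lambda^*N_\lambda)f_\lambda=1\tag{1}$$
has a unique solution for every $\lambda$. Put
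$$S(\lambda)=(N_\lambda f_\lambda,1).$$
This continuous function of $\lambda$ is computed from $\Lambda$ and $\Phi|_{bX}$ alone.

**Theorem 1.**

(a) *For every Morse phase,*
$$|\lambda|\,S(\lambda)=\pi\sum_{m=1}^M\frac{q(w_m)}{|\Phi''(w_m)|}\,e_\lambda(w_m)+o(1),\qquad\lambda\to\infty.\tag{2}$$

(b) *For every $w\in X$ there is a Morse phase, independent of $\sigma$, for which*
$$q(w)=\frac{|\Phi''(w)|}{\pi}\lim_{T\to\infty}\frac1T\int_0^T\tau\,S(i\tau)\,d\tau.$$

*Thus $\sigma$ is explicitly reconstructed from $\Lambda$.*

### Earlier work

In the plane, reconstruction is due to Novikov [No] and Nachman [Na]. Bukhgeim [Bu] introduced phases with critical points, and [AFR] gives reconstruction of rough potentials by his method.

On surfaces, Guillarmou and Tzou [GT1] proved uniqueness. Uniqueness is now known for $L^p$ potentials with $p>4/3$ on surfaces [Ma], and with $p>1$ in the plane [CW]. The reconstruction in [HN] uses Henkin's Faddeev–Green function [He], an auxiliary divisor, and lower bounds for a determinant whose zeros must be avoided. Polyakov [Po] gives another scheme, based on integral formulas in $\mathbb{CP}^2$.

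The shortest construction of exponentially growing solutions on surfaces that I know is that of [GT2]; see also [AGTU, GT3]. It rests on estimates for oscillatory $\bar\partial$-inverses in several $L^p$ norms. For reconstruction one must then also recover the boundary values of those particular solutions. The schemes I know do so, following [No], through integral equations with suitable Green or Cauchy kernels.

### What is new

The main novelty is to replace that last stage by (1). Its justification, Step 3 below, is a few lines of Hilbert space algebra. No integral kernel, jump relation, divisor or exceptional set occurs, and the genus plays no role. In addition, a single bilinear $H^1$ estimate controls both the solutions and all the remainders.

The use of stationary phase and the factorized right inverse in Step 2 come from [Bu, GT2]. Equation (1) is a Tikhonov normal equation, and the integration by parts in Step 1 is a standard device.

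Section 2 is the whole proof of the reconstruction theorem. The later sections concern the particular formulation in [HN]. Section 3 proves the existence and uniqueness of Faddeev functions, the Fredholm boundary equation, and the Vandermonde formula, with an amended normalization. Section 4 shows that an amendment is necessary. It also shows that two side assertions of [HN], the $\bar\partial_\lambda$-equation in Theorem 1.1 B and the genus-zero variant in Theorem 1.2 C, fail as printed. I do not claim these two, and reconstruction does not need them.

## 2. Proof of Theorem 1

Choose a smoothly bounded domain $Y$ with $\bar X\subset Y\Subset V$ whose closure contains no further critical points of $\Phi$. Let $|\lambda|\ge1$ and put $\varepsilon=|\lambda|^{-3/4}$. Constants are independent of $\lambda$.

### Step 1. An oscillatory integral

**Lemma 1.** *Let $q$ be any $C^1$ function supported in $\bar X$. Then*
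$$\Big|\int e_\lambda\, q\,u\,v\Big|\le C\varepsilon\,\|u\|_{H^1(Y)}\|v\|_{H^1(Y)},\tag{3}$$
*and*
$$|\lambda|\int e_\lambda\, q=\pi\sum_m\frac{q(w_m)}{|\Phi''(w_m)|}\,e_\lambda(w_m)+o(1).\tag{4}$$

*Proof.* Write $e_\lambda=e^{i\tau\varphi}$ with $\tau=|\lambda|$ and $\varphi=2\operatorname{Im}(\lambda\Phi)/\tau$. The function $r=|\nabla\varphi|=2|\Phi'|$ vanishes only to first order, so $1/r\in L^p(Y)$ for every $p<2$. We have
$$e_\lambda=\frac{(1-i\nabla\varphi\cdot\nabla)e_\lambda}{1+\tau r^2},\qquad |\nabla\varphi\cdot\nabla (r^2)|\le Cr^2.$$
One integration by parts therefore gives, for compactly supported $F\in W^{1,1}(Y)$,
$$\Big|\int e_\lambda F\Big|\le C\int\frac{|F|+r|\nabla F|}{1+\tau r^2}.\tag{5}$$

Take $F=quv$ and use $1+\tau r^2\ge\tau^{3/4}r^{3/2}$. The right side of (5) is at most
$$C\varepsilon\int_Y\Big(r^{-3/2}|uv|+r^{-1/2}\big(|u||\nabla v|+|v||\nabla u|\big)\Big).$$
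Here $r^{-3/2}\in L^{5/4}$ and $r^{-1/2}\in L^3$, while $H^1(Y)$ embeds in $L^{10}$ and $L^6$. Hölder's inequality gives (3).

For $q\in C_c^\infty(Y)$, (4) is the stationary phase formula [Hö, §7.7], uniformly in $\arg\lambda$. Indeed, the Hessian of $\varphi$ at $w_m$ has eigenvalues $\pm2|\Phi''(w_m)|$.

In general, given $\delta>0$, write $q=q_0+F$ with $q_0\in C_c^\infty(Y)$, $\|F\|_{C^1}\le\delta$, and $F(w_m)=0$ for all $m$. Then $|F|\le C\delta r$, so (5) gives
$$\tau\Big|\int e_\lambda F\Big|\le C\delta\int_Y r^{-1}.$$
As $\delta$ is arbitrary, (4) follows. ∎

### Step 2. A comparison solution

Put
$$L_\lambda u=D(e_\lambda\bar Du)=e^{-\bar\lambda\bar\Phi}\Delta(e^{\lambda\Phi}u).$$
Let $G$ be the inverse of the Dirichlet Laplacian on $Y$. It is bounded from $H^{-1}$ to $H^1_0$ and from $L^2$ to $H^2$. Hence
$$K_\lambda=DG\,e_{-\lambda}\,\bar DG:\ H^{-1}(Y)\to H^1(Y)$$
is bounded uniformly in $\lambda$, and $L_\lambda K_\lambda=I$.

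By (3), multiplication by $e_\lambda q$ has norm $O(\varepsilon)$ from $H^1(Y)$ to $H^{-1}(Y)$. For large $|\lambda|$, the contraction principle thus gives $\mu_\lambda$ with
$$\mu_\lambda=1+K_\lambda(e_\lambda q\mu_\lambda),\qquad\|\mu_\lambda-1\|_{H^1(Y)}\le C\varepsilon.\tag{6}$$
Applying $L_\lambda$ shows that $\psi=e^{\lambda\Phi}\mu_\lambda$ solves $\Delta\psi=q\psi$.

Now let $\psi\in H^1(X)$ be any solution of this equation, and let $\phi\in H^1(X)$. Since $\sigma=1$ and $\nabla\sigma=0$ on $bX$,
$$\int_{bX}\bar\phi\,\Lambda\psi=\int_X(\nabla\psi\cdot\nabla\bar\phi+q\psi\bar\phi).$$
Adding $i\int_{bX}\bar\phi\,d\psi=i\int_Xd\bar\phi\wedge d\psi$ gives
$$\int_{bX}\bar\phi\,(\Lambda+i\,d)\psi=\int_X\big(\bar D\psi\,\overline{\bar D\phi}+q\psi\bar\phi\big).$$
The right side is Hermitian, so $N_\lambda^*=N_{-\lambda}$. Taking $\psi=e^{\lambda\Phi}\mu$ and $\phi=e^{-\lambda\Phi}v$, we get
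$$(N_\lambda\mu,v)=\int_Xe_\lambda\big(\bar D\mu\,\overline{\bar Dv}+q\mu\bar v\big)\tag{7}$$
whenever $e^{\lambda\Phi}\mu$ is a solution. We use the same letter for a function and its trace.

Every element of $H$ has an extension to $H^1(Y)$ of comparable norm. So (3), (6) and (7) give
$$\|\mu_\lambda-1\|_H+\|N_\lambda\mu_\lambda\|_H\le C\varepsilon.\tag{8}$$
Taking $v=1$ in (7), and applying (3) to the pair $\mu_\lambda-1$ and $1$, gives
$$(N_\lambda\mu_\lambda,1)=\int e_\lambda q\mu_\lambda=\int e_\lambda q+O(\varepsilon^2).\tag{9}$$

### Step 3. Least squares gives the same amplitude

The solution $f_\lambda$ of (1) minimizes $\|f-1\|_H^2+\|N_\lambda f\|_H^2$. By (8), the minimum is $O(\varepsilon^2)$. Therefore $u=f_\lambda-\mu_\lambda$ satisfies
$$\|u\|_H+\|N_\lambda u\|_H\le C\varepsilon.$$
Using $N_\lambda^*=N_{-\lambda}$ and (8) for $-\lambda$, we obtain
$$(N_\lambda u,1)=(N_\lambda u,\,1-\mu_{-\lambda})+(u,\,N_{-\lambda}\mu_{-\lambda})=O(\varepsilon^2).$$
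Together with (9), this yields
$$S(\lambda)=\int e_\lambda q+O(|\lambda|^{-3/2}).$$
Now (4) proves part (a).

### Step 4. Choosing the phase

Let $h$ be holomorphic on $V$, with a simple zero at $w$ and no other zero. Let $k$ be a nonconstant holomorphic function with $k'\ne0$ at the finitely many zeros of $h'$ in $\bar X$. To obtain $k$, take for each such point a function with a simple zero there, and form a generic linear combination. Put
$$\Phi=h^2e^{ck},\qquad\text{so that}\qquad\Phi'=he^{ck}(2h'+c\,hk').$$

The point $w$ is a nondegenerate critical point. Since $h'$ and $hk'$ have no common zero in $\bar X$, the other zeros of $\Phi'$ in $\bar X$ are, with multiplicity, the solutions of
$$-2h'/(hk')=c.$$
The left side is meromorphic, and it is nonconstant because it has a pole at $w$. So for all but finitely many $c$ these solutions are simple, and $\Phi$ is a Morse phase.

The function $\Phi$ vanishes only at $w$. Multiply it by a constant so that $\operatorname{Re}\Phi\neq0$ at its other critical points in $\bar X$. Since $e_{i\tau}=e^{2i\tau\operatorname{Re}\Phi}$, averaging (2) in $\tau$ leaves only the term belonging to $w$. This proves (b) and completes the proof of Theorem 1. ∎

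## 3. The formulation with Faddeev functions

As in [HN], let $V=\tilde V\setminus\{\beta_1,\dots,\beta_d\}$, where $\tilde V$ is compact of genus $g$. Let $\Phi$ be holomorphic on $V$ with a simple pole at each $\beta_l$. Their phases $z_1+\theta z_2$, with $\theta$ generic, are of this kind.

Let $a_1,\dots,a_g\in V\setminus\bar X$ be a generic divisor. This means that evaluation at the $a_j$ maps the holomorphic $1$-forms on $\tilde V$ isomorphically onto $\mathbb C^g$. Take $Y$ with $a_j\notin\bar Y$, and let $\zeta_j$ be the primitive of $\omega$ vanishing at $a_j$.

Let $u\in H^1_{\rm loc}(V\setminus\{a_j\})$ satisfy $L_\lambda u=0$ outside $\bar X$. Call $u$ *admissible* if:

1. $u$ has a finite limit at each $\beta_l$, and $u-c_j/\zeta_j$ is smooth at $a_j$ for some constants $c_j$;
2. the form $e_\lambda\bar\partial u$, which then extends antiholomorphically to $V\setminus\bar X$, vanishes at the $a_j$ and has at most simple poles, with equal residues, at the $\beta_l$.

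A *Faddeev function* is a solution $\psi=e^{\lambda\Phi}\mu$ of $\Delta\psi=q\psi$ on $V\setminus\{a_j\}$ with $\mu$ admissible and $\mu(\beta_1)=1$.

Compared with [HN, Definition 1.4], this adds normalizing conditions. It also replaces logarithmic singularities at the $a_j$ by simple poles, as for Baker–Akhiezer functions [DKN].

**Lemma 2.** *Let $|\lambda|\ge1$, and let $\rho\in H^{-1}(Y)$ be supported in $\bar X$. There is a unique admissible $u=\mathcal K_\lambda\rho$ with $L_\lambda u=\rho$ and $u(\beta_1)=0$. The operator*
$$\rho\mapsto(u|_Y,c_1,\dots,c_g)\in H^1(Y)\times\mathbb C^g$$
*is bounded uniformly in $\lambda$, and so is each of its derivatives in $\operatorname{Re}\lambda$ and $\operatorname{Im}\lambda$.*

*Proof.* Suppose $\rho=0$. The residues of $e_\lambda\bar\partial u$ are equal and sum to zero, so this form is antiholomorphic on $\tilde V$. It vanishes at the $a_j$, hence everywhere. Thus $u$ is meromorphic. The residue theorem, applied to its products with holomorphic forms, gives $c_j=0$. So $u$ is constant, and therefore zero. This proves uniqueness.

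For existence we use two facts of Hodge theory on $\tilde V$, valid for currents and with the usual elliptic estimates:

- A $2$-form is $\partial$-exact if and only if its integral vanishes.
- A $(0,1)$-form is $\bar\partial$-exact if and only if it annihilates the holomorphic $1$-forms.

First solve
$$2i\,\partial\eta=\rho\,dx\wedge dy-\frac{\langle\rho,1\rangle}{d}\sum_l\delta_{\beta_l}.$$
Add an antiholomorphic form so that $\eta(a_j)=0$ for all $j$. The form $\eta$ is independent of $\lambda$ and is $L^2$ away from the $\beta_l$. At the $\beta_l$ it has at most simple poles with equal residues. Near them, write $\eta=h\,d\bar\Phi$, with $h$ antiholomorphic and $O(1/|\Phi|)$.

It remains to solve $\bar\partial u=e_{-\lambda}\eta$. Let $\chi$ be a cutoff equal to $1$ near the $\beta_l$ and supported close to them. For $n\ge1$ put
$$u_0=\chi\, e_{-\lambda}\sum_{k=0}^{n-1}(-1)^k\bar\lambda^{-k-1}h^{(k)},$$
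with derivatives taken in $\bar\Phi$. Then $u_0\to0$ at each $\beta_l$, and
$$e_{-\lambda}\eta-\bar\partial u_0=e_{-\lambda}\alpha,$$
where $\alpha$ is a polynomial in $1/\bar\lambda$ with $L^2$ coefficients. Near $\beta_l$ we have $\alpha=(-\bar\lambda)^{-n}h^{(n)}d\bar\Phi$. As a form on $\tilde V$, this is smooth and vanishes to order $n-1$ at $\beta_l$.

By genericity, there are unique constants $c_j$ for which
$$\bar\partial u_1=e_{-\lambda}\alpha+\pi\sum_jc_j\delta_{a_j}\,d\bar\zeta_j$$
is solvable. The right side is bounded near the $\beta_l$, so $u_1$ is continuous there. Normalize it by $u_1(\beta_1)=0$. Then $u=u_0+u_1$ is the required function.

On $Y$ we have $u=u_1$. The map $e_{-\lambda}\alpha\mapsto(u_1|_Y,c_j)$ does not depend on $\lambda$, and it is continuous on the space of $L^2$ forms that are bounded near the $\beta_l$. This gives the uniform bound. Each $\lambda$-derivative of $e_{-\lambda}$ costs a factor $O(|\Phi|)$, which is absorbed by taking $n$ large. By uniqueness, $u$ does not depend on $n$. ∎

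Let $\Lambda_0$ be the Dirichlet-to-Neumann map of the conductivity $1$, and put
$$R_\lambda f=e^{-\bar\lambda\bar\Phi}(\Lambda-\Lambda_0)(e^{\lambda\Phi}f).$$
We regard $R_\lambda f$ as an element of $H^{-1}(Y)$ supported on $bX$.

**Theorem 2.** *For all sufficiently large $|\lambda|$, with no exceptional set, the following hold.*

(a) *There is exactly one Faddeev function, and it is characterized by $\mu=1+\mathcal K_\lambda(e_\lambda q\mu)$.*

(b) *The trace $\mu|_{bX}$ is the unique solution in $H$ of the Fredholm equation of the second kind*
$$f=1+(\mathcal K_\lambda R_\lambda f)|_{bX}.\tag{10}$$
*Outside $X$ one has $\mu=1+\mathcal K_\lambda R_\lambda f$, which also determines the $c_j$.*

(c) *Let $\Phi$ be a Morse phase and put $s_m=2\operatorname{Re}\Phi(w_m)$. For every $k\geq0$, as $\tau\to+\infty$,*
$$\tau\frac{d^k}{d\tau^k}\int_{bX}e_{i\tau}\,\bar\partial\mu(\cdot,i\tau)=\frac{\pi}{2i}\sum_m(is_m)^k\frac{q(w_m)}{|\Phi''(w_m)|}\,e^{i\tau s_m}+o(1).\tag{11}$$

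(d) *Let $V=\{P=0\}\subset\mathbb C^2$ be smooth and not a line, and let $\Phi=z_1+\theta z_2$. For almost every $\theta$, the phase is Morse and the $s_m$ are distinct and nonzero. Hence (11), for $k=1,\dots,M$, is an invertible Vandermonde system which determines the $q(w_m)$ in the limit.*

*Proof.* (a) The characterization follows from Lemma 2, and the equation is solved by contraction as in (6). The Morse condition is not needed here. For any nonconstant $\Phi$, the function $r$ vanishes to finite order. Using $1+\tau r^2\ge(\tau r^2)^s$ in (5), with $s>0$ small, then gives (3) with $\varepsilon=|\lambda|^{-s}$.

(b) Given $f\in H$, let $\nu$ and $\nu_0$ be its extensions to $X$ satisfying $L_\lambda\nu=e_\lambda q\nu$ and $L_\lambda\nu_0=0$. Extend $u=\nu-\nu_0\in H^1_0(X)$ by zero. Subtracting the identities (7) for the conductivities $\sigma$ and $1$ gives
$$R_\lambda f=e_\lambda q\nu-L_\lambda u.$$
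Since $u$ is admissible and vanishes at $\beta_1$, Lemma 2 gives
$$\mathcal K_\lambda R_\lambda f=\mathcal K_\lambda(e_\lambda q\nu)-u.\tag{12}$$
The trace of $u$ is zero, so the operator in (10) is compact by Rellich's theorem.

By (12), equation (10) says that $\nu-1-\mathcal K_\lambda(e_\lambda q\nu)$ has zero trace. Its product with $e^{\lambda\Phi}$ is harmonic in $X$, so this holds exactly when it vanishes in $X$. By (a), that is equivalent to $\nu=\mu|_X$. The formula outside $X$ also follows from (12).

(c) Since $d^c+i\,d=2i\bar\partial$, identity (7) gives
$$2i\int_{bX}e_{i\tau}\bar\partial\mu=\int e_{i\tau}q+\int e_{i\tau}q(\mu-1).$$
Differentiating $e_{i\tau}q$ in $\tau$ only replaces $q$ by $(2i\operatorname{Re}\Phi)q$, to which Lemma 1 applies. Differentiate the equation in (a) repeatedly and use Lemma 2. By induction, every $\tau$-derivative of $\mu-1$ is $O(\varepsilon)$ in $H^1(Y)$. By (3), every derivative of the last integral is then $O(\varepsilon^2)=O(\tau^{-3/2})$. Applying (4) to $(2i\operatorname{Re}\Phi)^kq$ gives (11).

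(d) The critical points of $\Phi$ in $V$ are the solutions of $-dz_1/dz_2=\theta$. The left side is a nonconstant meromorphic function on $\tilde V$. So, outside a finite set of $\theta$, the solutions are simple and are locally nonconstant holomorphic functions $w_m(\theta)$. The critical value $\Phi(w_m(\theta))$ has $\theta$-derivative $z_2(w_m(\theta))$.

If $s_m\equiv0$ on an open set of $\theta$, then $z_2(w_m)\equiv0$ there, and $V$ is a line.

If $s_m\equiv s_n$ on an open set, with $m\ne n$, then $w_m-w_n\equiv(c,0)$ for a constant $c\ne0$. The irreducible curve $V$ then shares infinitely many points with its translate by $(c,0)$, so it equals that translate. It therefore contains infinitely many collinear points and is again a line.

Thus the harmonic functions $s_m$ and $s_m-s_n$ vanish only on null sets. ∎

To compare (11) with [HN], note that $q/|\Phi''|$ at a critical point does not depend on the coordinate. In the coordinate $z_2$, with subscripts on $P$ denoting partial derivatives,
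$$\frac{q}{|\Phi''|}=4(1+|\theta|^2)\,\frac{dd^c\sqrt\sigma}{\sqrt\sigma\,dd^c|z|^2}\cdot\frac{|P_1|^3}{|P_{11}P_2^2-2P_{12}P_1P_2+P_{22}P_1^2|}.$$
So (11) is their formula (1.12), up to the numerical constant. Likewise, (10) is the counterpart of their equations (1.10)–(1.11).

## 4. Why the printed statements need amending

**Uniqueness in [HN, Theorem 1.1].** For $g=0$ and $\sigma\equiv1$, any bounded $\mu$ that tends to $1$ at the first end, with $e^{\lambda\Phi}\mu$ harmonic, satisfies their Definition 1.4. We show that such a $\mu$ need not be unique.

Take the conic
$$z_1=\xi+1/\xi,\qquad z_2=z_3=\xi-1/\xi,\qquad\xi\in\mathbb C^*,$$
with first end $\xi=\infty$. Let $\theta=0$ and $\lambda\neq0$. Let $\chi$ be smooth, equal to $0$ near $\pm1$ and equal to $1$ near $0$ and $\infty$. Put
$$p=\frac{\chi\,\bar\xi}{\bar\lambda(\bar\xi^2-1)},\qquad F=e_{-\lambda}\Big(\frac{1-\chi}{\bar\xi}-\partial_{\bar\xi}p\Big),\qquad u=e_{-\lambda}p+\frac1{\pi\xi}*F.$$

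The function $F$ is bounded and $O(|\xi|^{-2})$. So $u$ is bounded and tends to $0$ at $\infty$. Direct differentiation gives
$$\partial_{\bar\xi}(e^{\lambda\Phi}u)=e^{\bar\lambda\bar\Phi}/\bar\xi\qquad\text{on }\mathbb C^*.$$
Hence $e^{\lambda\Phi}u$ is harmonic and nonzero, and every $\mu=1+cu$ satisfies the definition. Since $c$ may depend arbitrarily on $\lambda$, their $\bar\partial_\lambda$-equation (1.7), which they derive from uniqueness, also fails for the functions so defined.

**The genus-zero variant [HN, Theorem 1.2 C].** Take the line $z_1=z_2=z_3=z$. The Faddeev functions are then the planar ones $\psi(z,k)$, with $k=\lambda(1+\theta)$. They satisfy $\partial_{\bar k}\psi=b(k)\bar\psi$ [Na], so in the notation of [HN] we have $b_\theta(\lambda)=(1+\bar\theta)b(k)$.

With the prescribed choice $\theta=\lambda^{-2}$, the chain rule gives
$$\partial_{\bar\lambda}\psi=(1-\bar\lambda^{-2})\,b(k)\bar\psi.$$
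The integral equation in Theorem 1.2 C gives instead, up to an overall sign, the factor $1+\bar\lambda^{-2}$. With either sign, the two equations together force $b\bar\psi\equiv0$. The integral equation then gives $\mu\equiv1$, and so $q=0$.

The intended conclusion, that $\sigma$ can be reconstructed in genus zero, is a special case of Theorem 1.
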